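# Positively curved 7-manifolds of cohomogeneity two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that positive curvature forces a winding number attached to certain cohomogeneity two actions to be $\pm1$. Using this, we reduce the simply connected positively curved 7-manifolds whose isometry group has dimension at least 5 to an explicit list. In particular, this covers every isometric action of cohomogeneity two in dimension 7.

## 1. Introduction

Let a compact Lie group $G$ act isometrically on a closed Riemannian manifold $M$. The action has *cohomogeneity two* if the orbit space $X=M/G$ is a surface. We shall use the following facts from [Br].

If $G$ is connected, $M$ is simply connected and some orbit is singular, then $X$ is a disc. The orbits over its interior $X^\circ$ are principal, and those over its boundary are singular ([Br, IV.8.6]). The boundary is divided into *sides*, along which the orbit type is constant, and *corners*. Geodesics of $X^\circ$ lift to horizontal geodesics of $M$, and a shortest path between two points of $X^\circ$ stays in $X^\circ$.

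In cohomogeneity one, a triple of isotropy groups determines the manifold. Here a twisting may remain, as the Brieskorn manifolds show. In §2 we prove that positive curvature removes this twisting (Theorem 2.1). The proof locates the maximum of the smaller eigenvalue of a quadratic form built from Killing fields. Back and Hsiang [BH], Searle [Se] and Grove, Verdiani, Wilking and Ziller [GVWZ] found obstructions on Brieskorn manifolds under the larger group $SO(2)\times SO(n)$, and the results of Wilking [W2] apply for large $n$. We need neither the circle factor nor large $n$.

In §3 we turn to the classification problem. Podestà and Verdiani classified the even dimensional positively curved manifolds of cohomogeneity one under a non semisimple group [PV1], and then studied dimension 7 [PV2]. Verdiani [V] settled all even dimensions. Grove, Wilking and Ziller [GWZ] reduced the odd dimensions to known examples and to 7-dimensional candidates $P_k$, $Q_k$, $R$. Of these, $R$ was excluded in [VZ], and $P_2$ was shown to be positively curved in [D] and [GVZ]. Without the cohomogeneity one hypothesis, Wilking [W2] treats $n$-manifolds with isometry group of dimension at least $2n-6$, which is 8 when $n=7$. Recent constructions on $S^2\times S^2$ [BrH], on $S^2\times S^3$ [GFL] and on all homotopy 7-spheres [HLY] show how much rigidity is lost when there is little symmetry.

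The main result is Theorem 3.1. It lists, up to diffeomorphism, the possible simply connected positively curved 7-manifolds with isometry group of dimension at least 5. Beyond the manifolds of [GWZ] and the Eschenburg spaces, only one family appears, consisting of circle quotients of $S^3\times S^5$.

This falls short of a complete classification in two ways. We treat only dimension 7. Also, as in [GWZ], the list contains candidates: we do not decide whether the new family carries positive curvature, and we do not address existence on $P_k$ and $Q_k$.

## 2. Actions of Brieskorn type

In this section $G\subset O(n)$ is one of
$$O(n)\ \ (n\ge3),\qquad SO(n)\ \ (n\ge4),\qquad Spin(7)\ \ (n=8).$$
Let $K$ be the stabilizer of $e_1$ and $H$ the stabilizer of $(e_1,e_2)$. Write $\mathbb R^n=\mathbb R^2\oplus\mathbb R^{n-2}$ with $\mathbb R^2=\langle e_1,e_2\rangle$. Then $G/H$ is the manifold of orthonormal 2-frames, $H$ is transitive on the unit sphere of $\mathbb R^{n-2}$, and $N(H)/H=O(2)$.

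A closed connected $G$-manifold is *of Brieskorn type* if:

- its orbit space $X$ is a disc;
- the orbits over $X^\circ$ are of type $G/H$;
- the orbits over $\partial X$ are of type $G/K$, with slice representation $\mathbb R\oplus e_1^\perp$.

The unit sphere of $\mathbb R^n\oplus\mathbb R^n$ is an example.

**Theorem 2.1.** *A $G$-manifold of Brieskorn type with an invariant metric of positive sectional curvature is equivariantly diffeomorphic to the unit sphere of $\mathbb R^n\oplus\mathbb R^n$.*

We first recall the invariant that classifies these manifolds. The points with isotropy group exactly $H$ form a principal $O(2)$-bundle $Q\to X^\circ$. Put $E=Q\times_{O(2)}\mathbb R^2$.

If $x\in Q$ is close to the singular set, the isotropy group of the nearest singular point is the stabilizer of a unit vector of $\mathbb R^2$, unique up to sign. The line orthogonal to this vector defines a line field $\ell$ in $E$ near $\partial X$. In a trivialization of $E$, it gives a map $S^1\to\mathbb{RP}^1$. Let $d$ be its degree.

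The number $|d|$ determines $M$ up to equivariant diffeomorphism ([HH], [J]; see [Br, Chapters V and VI]). Indeed, $M$ is the union of $G/H\times D^2$ and a tube around the singular set. The tube and the attaching map are both specified by the loop $\ell$ in $O(2)/(O(1)\times O(1))=\mathbb{RP}^1$.

Now fix an invariant metric with $\sec\ge\kappa>0$. Let $\mathfrak m\subset\mathfrak h^\perp$ be the orthogonal complement of the $H$-fixed vectors. The map $Y\mapsto(Ye_1,Ye_2)$ identifies $\mathfrak m$ with $\mathbb R^{n-2}\otimes\mathbb R^2$, and we use the standard inner product to identify this space with its dual.

For $x\in Q$, the Killing fields $Y^*$ define an $H$-invariant inner product $P_x(Y,Z)=\langle Y^*,Z^*\rangle_x$ on $\mathfrak m$. Let $P_x^*$ be the dual inner product, and set
$$\psi_x(\xi)=P_x^*(a\otimes\xi,\ a\otimes\xi),\qquad \xi\in\mathbb R^2,$$
where $a\in\mathbb R^{n-2}$ is a unit vector. This does not depend on $a$, because $H$ is transitive on such vectors. Moreover $\psi_{kx}(k\xi)=\psi_x(\xi)$ for $k\in N(H)$. Hence $\psi$ is a positive quadratic form on $E$. We denote its eigenvalues by $\lambda_-\le\lambda_+$.

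The next lemma is a form of the concavity property of Jacobi fields used by Verdiani and Ziller [VZ].

**Lemma 2.2.** *Let $\gamma$ be a unit speed horizontal geodesic in $Q$, and let $\xi\in\mathbb R^2$. Then $\psi(t)=\psi_{\gamma(t)}(\xi)$ satisfies $\psi''\ge2\kappa\psi$.*

*Proof.* Let $W_t\subset T_{\gamma(t)}M$ be the orthogonal complement of the $H$-fixed vectors. Since $H$ fixes $\gamma$, the spaces $W_t$ are parallel along $\gamma$ and invariant under $R=R(\cdot,\gamma')\gamma'$. Since $H$ acts trivially on the slice, $Y\mapsto Y^*(\gamma(t))$ is an isomorphism $\mathfrak m\to W_t$.

Define $S$ on $W_t$ by $SY^*=\nabla_{\gamma'}Y^*$. Up to sign this is a restriction of the shape operator of the orbit, so it is symmetric. The Jacobi equation gives $S'+S^2+R=0$.

Define $w(t)\in W_t$ by $\langle w,Y^*\rangle=\langle a\otimes\xi,Y\rangle$ for all $Y\in\mathfrak m$. Then $\psi=|w|^2$ and $w'=-Sw$, so $w''=(2S^2+R)w$. Therefore
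$$\psi''=6|Sw|^2+2\langle Rw,w\rangle\ge2\kappa\psi.\qquad\square$$

**Lemma 2.3.** *The function $\lambda_-$ extends continuously to $X$, and it does not attain its maximum on $\partial X$. Near $\partial X$ we have $\lambda_+>\lambda_-$, and the eigenline of $\lambda_+$ tends to $\ell$.*

*Proof.* Take a point $y$ with isotropy group $K$. Let $\gamma$ be the geodesic from $y$ whose initial vector is $e_2\in e_1^\perp$ in the slice. Then $\gamma(t)\in Q$ for small $t\ne0$, and $\ell=\mathbb Re_2$ along $\gamma$.

Put $\mathfrak m_i=\mathbb R^{n-2}\otimes e_i$. A nonzero element of $\mathfrak m_1$ gives a nonzero vector tangent to the orbit at $y$. A nonzero element of $\mathfrak m_2\subset\mathfrak k$ gives a field of the form $tZ(t)$ along $\gamma$, with $Z(0)$ nonzero and normal to the orbit.

Hence $P_{\gamma(t)}=D\hat P_tD$, where $D=\operatorname{diag}(1,t)$ on $\mathfrak m_1\oplus\mathfrak m_2$. Here $\hat P_t$ is smooth and positive definite, and it is block diagonal at $t=0$. Inverting, we get
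$$\psi_{\gamma(t)}(\xi)=A(t)\xi_1^2+\frac{2B(t)}{t}\,\xi_1\xi_2+\frac{C(t)}{t^2}\,\xi_2^2 ,$$
with $A,B,C$ smooth in $t$ and in $y$, and with $A(0)>0$, $C(0)>0$, $B(0)=0$.

Choose $k\in K$ with $ke_2=-e_2$. It normalizes $H$, sends $\gamma(t)$ to $\gamma(-t)$, and acts on $\mathbb R^2$ by $\operatorname{diag}(1,-1)$. So $A,B,C$ are even, and in particular $B=O(t^2)$. It follows that $\lambda_+\to\infty$, that its eigenline tends to $\mathbb Re_2$, and that
$$\lambda_-(\gamma(t))=A(t)+O(t^4),$$
uniformly in $y$. This gives the continuous extension.

Finally, Lemma 2.2 with $\xi=e_1$ gives $A''(0)\ge2\kappa A(0)>0$. Since $A'(0)=0$, we have $\lambda_-(\gamma(t))>A(0)$ for small $t>0$. $\square$

*Proof of Theorem 2.1.* Write $\psi=\varphi+b$, where $\varphi$ is a function and $b$ is trace free. Along a geodesic of $X^\circ$ we trivialize $E$ by a horizontal lift. We may then regard $b$ as a complex valued function, with
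$$\psi(e^{i\theta})=\varphi+\operatorname{Re}(b\,e^{-2i\theta}),\qquad \lambda_\pm=\varphi\pm|b| .$$
By Lemma 2.3, $\lambda_-$ attains its maximum at some $x_0\in X^\circ$.

*The section $b$ vanishes at $x_0$.* Suppose not. The covariant differential of $\arg b$ is a 1-form on a surface, so it vanishes on some unit vector at $x_0$. Along the geodesic in this direction, $\arg b(t)=\arg b(0)+O(t^2)$. If $\xi$ is a unit eigenvector for $\lambda_-(x_0)$, then
$$\psi_t(\xi)=\lambda_-(t)+O(t^4).$$
Since $\lambda_-$ is smooth near $x_0$ and maximal there, the second derivative of $\psi_t(\xi)$ at $0$ is at most zero. This contradicts Lemma 2.2.

*There is no other zero.* Along any unit speed geodesic from $x_0$,
$$\lambda_-(t)=\varphi(0)+t\varphi'(0)-|t|\,|b'(0)|+O(t^2).$$
Maximality therefore gives
$$|\varphi'(0)|\le|b'(0)|.\tag{2.1}$$
So there is a unit vector $\xi$ for which $\psi_t(\xi)$ has nonnegative derivative at $0$. By Lemma 2.2, for as long as the geodesic stays in $X^\circ$ and $t>0$,
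$$\lambda_+(t)\ge\psi_t(\xi)>\varphi(0)=\lambda_-(x_0)\ge\lambda_-(t).$$
Every other point of $X^\circ$ is reached in this way, so $b$ vanishes only at $x_0$.

*The zero is nondegenerate.* If $b'(0)=0$ along some geodesic, then $\varphi'(0)=0$ by (2.1). Lemma 2.2 then gives $\psi_t(\xi)>\varphi(0)$ for every unit $\xi$ and small $t\neq0$. Thus $\lambda_-(t)>\lambda_-(x_0)$, a contradiction.

Consequently $b$ has winding number $\pm1$ along a circle close to $\partial X$. This number is the degree in $\mathbb{RP}^1$ of the eigenline of $\lambda_+$, which equals $d$ by Lemma 2.3. So $|d|=1$. The same argument applies to the round sphere in $\mathbb R^n\oplus\mathbb R^n$, and the two manifolds are therefore equivariantly diffeomorphic. $\square$

**Corollary 2.4.** *For $d\ge2$, the Brieskorn manifold*
$$W_d^{2n-1}=\{z\in S^{2n+1}:\ z_0^d+z_1^2+\dots+z_n^2=0\}$$
*has no $G$-invariant metric of positive curvature.*

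*Proof.* The action on $(z_1,\dots,z_n)$ is of Brieskorn type ([Br, I.7]). The fixed set of $H$ is $W_d^3$, whose fundamental group is $\mathbb Z_d$. For the linear action, this fixed set is $S^3$. $\square$

*Remark.* The corollary applies to the unit tangent bundles $W_2^7$ of $S^4$ and $W_2^{15}$ of $S^8$, with $G=SO(4)$ and $G=Spin(7)$ respectively. With $G=O(3)$, it shows that the homotopy projective spaces $W^5_d/\{\pm I\}$, for odd $d\ge3$, have no positively curved metric invariant under their natural $SO(3)$-action. They do have invariant metrics of nonnegative curvature [GZ].

## 3. Seven-manifolds of positive curvature

An *Eschenburg space* is a quotient of $SU(3)$ by a circle acting freely through diagonal matrices on the left and on the right. Those with two equal weights on one side include the Aloff–Wallach spaces and the cohomogeneity one spaces $E_p$ of [GWZ].

Let $m_1,m_2,m_3$ be integers with even sum $2l$, such that $\gcd(l,m_j)=1$ for each $j$. We denote by $N_m$ the quotient of $S^3\times S^5$ by the free circle action
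$$z\cdot(p,w)=(pz^{-l},\ z^{m_1}w_1,\ z^{m_2}w_2,\ z^{m_3}w_3).$$

**Theorem 3.1.** *Let $M^7$ be a closed simply connected manifold of positive sectional curvature. Suppose that a compact connected Lie group $G$ with $\dim G\ge5$ acts on $M$ effectively and isometrically. Then $M$ is diffeomorphic to one of the following:*

1. *the sphere $S^7$, the Berger space $B^7$, or an Eschenburg space with two equal weights on one side;*
2. *one of the manifolds $P_k$, $Q_k$;*
3. *one of the manifolds $N_m$.*

*If $\dim G\ge6$, then $M$ is diffeomorphic to $S^7$, to $B^7$, to an Aloff–Wallach space, or to one of $E_p$, $P_k$, $Q_k$.*

The hypothesis on $\dim G$ holds for every action of cohomogeneity at most two. We shall use the following known results.

**Theorem A.** *Let $M^7$ be closed, simply connected and positively curved.*

*(a) ([GS1]) Every isometric torus action on $M$ has an orbit of dimension at most one. If a torus of rank at least 4 acts effectively and isometrically, then $M$ is diffeomorphic to $S^7$.*

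*(b) ([GS2]) If a connected group of isometries is transitive on the unit normal sphere of a component of its fixed point set, then $M$ is diffeomorphic to $S^7$.*

*(c) ([W1]) If $M$ contains a closed totally geodesic submanifold of codimension two, then $M$ is a homotopy sphere.*

*(d) (Isotropy Lemma, [W2]) Let a compact group $L$ act isometrically and not transitively, with principal isotropy group $H$. Every nontrivial irreducible $H$-submodule of $\mathfrak l/\mathfrak h$ is equivalent to a submodule of $\mathfrak k/\mathfrak h$, where $K\supset H$ is the isotropy group of a boundary face of $M/L$ and $K/H$ is its normal sphere.*

*(e) ([GWZ], [VZ]) If $M$ has an isometric action of cohomogeneity one, it is diffeomorphic to one of $S^7$, $B^7$, $E_p$, $P_k$, $Q_k$.*

By a theorem of Straume [St], a compact Lie group acting effectively on an exotic 7-sphere has dimension at most 4. We may therefore assume from now on that **$M$ is not a homotopy sphere**. Theorem A then yields the following.

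**Fact 1.** No connected subgroup of $G$ is transitive on the normal sphere of a component of its fixed point set.

**Fact 2.** No element of $G$ has a fixed point component of codimension two.

**Fact 3.** The rank of $G$ is at most 3.

A compact semisimple Lie algebra of rank at least two contains $\mathfrak{su}(3)$ or $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. So, by Fact 3, either $\mathfrak g$ contains one of these two algebras, or $\mathfrak g=\mathfrak{su}(2)\oplus\mathbb R^2$. The last possibility does not occur when $\dim G\ge6$.

### Case $\mathfrak g\supset\mathfrak{su}(3)$ or $\mathfrak g\supset\mathfrak{su}(2)\oplus\mathfrak{su}(2)$

**Lemma 3.2.** *An almost effective isometric action of $SU(3)$ on $M$ has cohomogeneity at most one.*

*Proof.* Otherwise the principal isotropy group $H$ has dimension at least 3. Then $\mathfrak h$ is $\mathfrak{su}(2)$, $\mathfrak{so}(3)$ or $\mathfrak u(2)$. By Theorem A(d), there is a face group $K$ such that $H^0$ acts nontrivially on $\mathfrak k/\mathfrak h$.

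The only proper inclusion among these three subalgebras is $\mathfrak{su}(2)\subset\mathfrak u(2)$, and its quotient is a trivial module. Hence $K=SU(3)$, which contradicts Fact 1. $\square$

**Lemma 3.3.** *An almost effective isometric action of $L=S^3\times S^3$ on $M$ has cohomogeneity one.*

*Proof.* Suppose not. Then $\dim H\ge1$. Since $\mathfrak h$ is not an ideal, $H^0$ acts nontrivially on $\mathfrak l/\mathfrak h$. By Theorem A(d) there is a face group $K$ for which $H^0$ acts nontrivially on $\mathfrak k/\mathfrak h$. In particular $K^0$ is not abelian. So $K^0$ either contains a factor of $L$ or is a diagonal subgroup.

Suppose that $K$ contains a factor $L_1$. Then $L_1$ fixes the face stratum pointwise. Being normal in $K$ and acting nontrivially, it has no fixed vector in the normal space. The normal sphere is homogeneous under a subgroup of $L$, so it has dimension at most 3. Thus $L_1$ acts on the normal space as $\mathbb R^3$ or as $\mathbb H$. Both contradict Fact 1.

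Hence we may take $K^0=\Delta S^3$. Then $K/H=S^2$ and $H^0=\Delta S^1$. The action has cohomogeneity two, so $X$ is a disc and there are no exceptional orbits.

We claim that the face is all of $\partial X$. Let $y$ be a point in the closure of the face stratum. As the diagonal subalgebra is maximal, $L_y^0$ is either $L$ or a conjugate of $\Delta S^3$.

If $L_y=L$, then $T_yM$ contains vectors whose isotropy group has identity component $\Delta S^3$. The only nontrivial irreducible representation of $L$ of dimension at most 7 with a $\Delta S^3$-fixed vector is the standard one, $\mathbb R^4$. So $T_yM=\mathbb R^4\oplus\mathbb R^3$. One factor of $L$ acts trivially on $\mathbb R^3$ and transitively on the unit sphere of $\mathbb R^4$. This contradicts Fact 1.

If $L_y^0$ is diagonal, its slice representation is $\mathbb R\oplus\mathbb R^3$. An element of $L_y$ acting by $-1$ on $\mathbb R$ would make the orbits through $\mathbb R^3\setminus\{0\}$ exceptional. So $L_y$ acts trivially on $\mathbb R$, and $y$ is an interior point of the face. This proves the claim.

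The singular set therefore has codimension three, and its complement $L/H\times X^\circ$ is simply connected. So $H$ is connected, and then so is $K$. The action descends to an action of $SO(4)$ with $H=SO(2)$ and $K=SO(3)$, and it is of Brieskorn type. By Theorem 2.1, $M$ is a sphere, contrary to our assumption. $\square$

If $SU(3)$ acts transitively, $M$ is an Aloff–Wallach space. Otherwise the two lemmas and Theorem A(e) apply. This proves Theorem 3.1 in the present case, and in particular whenever $\dim G\ge6$.

### Case $\mathfrak g=\mathfrak{su}(2)\oplus\mathbb R^2$

It is convenient to allow a center of any dimension. Consider a compact group $G=(S^3\times\mathbb R^s)/\Lambda$, where $\Lambda$ is discrete and central, so that $G/Z(G)=SO(3)$. We call a closed simply connected $G$-manifold *polygonal* if:

- the orbit space is a disc with $r\ge2$ corners, and $G$ acts freely over its interior;
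- the isotropy groups along the sides are circles which map injectively to $SO(3)$;
- the isotropy group at a corner is the product of the two adjacent circles, acting on the slice $\mathbb C^2$ in the standard way.

**Lemma 3.4.** *The $G$-manifold $M$ is polygonal, with $r=2$ or $r=3$.*

*Proof.* Let $h$ belong to a principal isotropy group. It acts trivially on the slice, and the subspace of $\mathfrak g$ that it moves has dimension at most two. Since $h$ preserves orientation, its fixed point component has codimension 0 or 2. By Fact 2, $h=1$.

So the principal isotropy group is trivial and the cohomogeneity is two. By Theorem A(a) there are singular orbits. Hence $X$ is a disc and there are no exceptional orbits.

Next we show that the commutator subgroup $G'$ has no fixed point. Suppose that it fixes $x$, and write $G_x^0=G'\cdot T^j$. The slice $V$ at $x$ has dimension $5+j$. Let $V_1\subset V$ be the sum of the nontrivial $G'$-submodules. As $\dim V_1\le7$, the possibilities are as follows.

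- $V_1=\mathbb H$. This contradicts Fact 1.
- $V_1=\mathbb R^3$ or $\mathbb R^5$. An involution of $SO(3)$ then contradicts Fact 2.
- $V_1=\mathbb R^7$ or $\mathbb R^3\oplus\mathbb H$. Then $j=2$, but the centralizer of $G'$ in $SO(V)$ has rank at most one.
- $V_1=\mathbb R^3\oplus\mathbb R^3$. Then $j\ge1$, and the centralizer of $G'$ in $SO(V)$ has identity component $SO(2)$. So $j=1$, and $G_x^0$ acts as $SO(3)\times SO(2)$ on $\mathbb R^3\otimes\mathbb R^2$. This representation has nontrivial principal isotropy group.

Thus the identity component of each singular isotropy group $K$ is a torus $T^j$. It acts effectively on a slice $V$ of dimension $2+j$. So either $j=1$ and $V=\mathbb C\oplus\mathbb R$, or $j=2$ and $V=\mathbb C^2$. The quotient $V/K^0$ is a half plane or a quadrant.

The group $K/K^0$ acts effectively on $V/K^0$, because the principal isotropy group is trivial. A nontrivial element would be the reflection in the bisector, and would produce exceptional orbits. Hence $K$ is connected.

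A nontrivial central element of $G$ lying in a side circle would fix the corresponding stratum pointwise. That stratum has codimension two, against Fact 2. So the side circles map injectively to $SO(3)$.

The regular part of $M$ is $G\times X^\circ$. Therefore $\pi_1(M)$ is the quotient of $\pi_1(G)$ by the classes of the side circles. Since $\pi_1(G)$ has rank two, there are at least two sides, so $r\ge2$.

Finally, $X$ is a positively curved disc with geodesic sides and right angles. The Gauss–Bonnet formula gives $r\pi/2<2\pi$. $\square$

We now attach data to a polygonal manifold. Over the $i$-th side, choose a generator of period $2\pi$ for the isotropy circle, depending equivariantly and continuously on the point. It is unique up to sign, and it has the form
$$\zeta_i(x)=\big(\tfrac12f_i(x),\,v_i\big).$$
Here $f_i(x)$ is a unit imaginary quaternion and $v_i\in\mathbb R^s$ is constant.

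At the corner between the sides $i$ and $i+1$, with indices taken modulo $r$, the two circles commute. So $f_{i+1}=\varepsilon_if_i$ there, with $\varepsilon_i=\pm1$. Replacing $\zeta_i$ by $-\zeta_i$ changes the signs of $v_i$, $\varepsilon_{i-1}$ and $\varepsilon_i$. Hence
$$\varepsilon=\varepsilon_1\cdots\varepsilon_r$$
is an invariant, and any two sequences of signs with the same product are related by such changes.

As in the last proof, simple connectivity means that
$$\Lambda\ \text{ is generated by the elements }\ \exp(2\pi\zeta_i)=(-1,\,2\pi v_i).\tag{3.1}$$
In particular, the vectors $v_i$ span $\mathbb R^s$.

**Lemma 3.5.** *A polygonal manifold is determined, up to equivariant diffeomorphism, by the vectors $v_i$ and the signs $\varepsilon_i$.*

*Proof.* By (3.1) these data determine $G$. They also determine the tubes $G\times_{T^2}D^4$ around the corner orbits.

Over the remaining part of the $i$-th side, a tube around the singular stratum has the form $(G\times_{K_i}D^2)\times[0,1]$. The equivariant isometric bundle automorphisms of $G\times_{K_i}D^2$ which preserve $\zeta_i$ are the right translations by the centralizer of $K_i$. This centralizer is a maximal torus $T$ of $G$, and so it is connected. Hence the union $U$ of all the tubes is determined by the data.

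The manifold is obtained from $U$ by attaching $G\times D^2$ along $\partial U\cong G\times S^1$. Up to equivariant isotopy, two attaching maps differ by an element of $\pi_1(G)$. A loop in $T$, acting by right translations on one side tube, defines an equivariant diffeomorphism of $U$. It changes the attaching map by the class of that loop. Since $\pi_1(T)\to\pi_1(G)$ is onto, all attaching maps give the same manifold. $\square$

When $s=r$, the $v_i$ form a basis. So, up to isomorphism of the group, a polygonal manifold with $s=r$ is determined by $r$ and $\varepsilon$. Table 1 lists four actions of $S^3\times\mathbb R^r$. In it, $\sigma=\theta_1+\dots+\theta_r$, we identify $S^3$ with $SU(2)$, and $S^4\subset\mathbb C^2\oplus\mathbb R$.

| $r$ | $\varepsilon$ | manifold | action of $(q,\theta)$ |
|---|---|---|---|
| 2 | $+1$ | $S^3\times S^4$ | $(p,w,u)\mapsto(qpe^{-i\sigma/2},\ e^{i\theta_1}w_1,\ e^{i\theta_2}w_2,\ u)$ |
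| 2 | $-1$ | $S^7\subset\mathbb C^2\oplus\mathbb C^2$ | $(x,y)\mapsto(e^{i\theta_1}qx,\ e^{i\theta_2}qy)$ |
| 3 | $+1$ | $S^3\times S^5$ | $(p,w)\mapsto(qpe^{-i\sigma/2},\ e^{i\theta_1}w_1,\ e^{i\theta_2}w_2,\ e^{i\theta_3}w_3)$ |
| 3 | $-1$ | $SU(3)$ | $g\mapsto\operatorname{diag}(q,e^{i\sigma})\,g\,\operatorname{diag}(e^{-i\theta_1},e^{-i\theta_2},e^{-i\theta_3})$ |

*Table 1*

**Lemma 3.6.** *After division by their kernels, the actions in Table 1 are polygonal, with the stated values of $r$ and $\varepsilon$.*

*Proof.* In each case $S^3$ acts freely, with quotient $S^4$ or $S^5$. On this quotient $\mathbb R^r$ acts through the standard torus $T^r$. An element of $\mathbb R^r$ which acts trivially on the quotient acts on the manifold as $\pm1\in S^3$. Hence the orbit space is that of $T^r$, namely a bigon or a triangle. The isotropy groups map isomorphically onto those of $T^r$.

The side circles, parametrized by $t\in\mathbb R/2\pi\mathbb Z$, have the following components $\theta$:

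- $te_j$ in the first and third rows;
- $\frac t2(1,\pm1)$ in the second row;
- $\frac t2(-1,1,1)$ and its permutations in the fourth row.

In every case the component $q$ has eigenvalues $e^{\pm it/2}$. So these circles map injectively to $SO(3)$.

In the first and third rows $f_j=pip^{-1}$ on every side, so $\varepsilon=1$. The two manifolds with the same $r$ are not homotopy equivalent; for $r=3$, compare $\pi_4$. By Lemma 3.5 they have opposite values of $\varepsilon$. $\square$

We can now finish the proof of Theorem 3.1, using the two values of $r$ allowed by Lemma 3.4.

**Lemma 3.7.** *The case $r=2$ does not occur.*

*Proof.* Here $s=r$, so $M$ is equivariantly diffeomorphic to one of the first two manifolds in Table 1. We have assumed that it is not $S^7$.

On $S^3\times S^4$, the circle generated by $(i/2,e_1)$ has fixed set $S^1\times S^2$. This would be a closed totally geodesic submanifold with infinite fundamental group, contradicting Myers' theorem. $\square$

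**Lemma 3.8.** *If $r=3$, then $M$ is diffeomorphic to an Eschenburg space with two equal weights on one side, or to some $N_m$.*

*Proof.* Let $P$ be the manifold of Table 1 with $r=3$ and with the same $\varepsilon$ as $M$. Let $\hat G$ be its effective group, and $\hat v_1,\hat v_2,\hat v_3$ its vectors. Choose the signs of the generators on $M$ so that all the $\varepsilon_i$ agree with those of $P$.

By (3.1), the linear map $\hat v_i\mapsto v_i$ induces a surjective homomorphism $\hat G\to G$ which is onto on fundamental groups. Its kernel $C$ is therefore connected. It is the circle whose Lie algebra is the kernel of the linear map $\mathbb R^3\to\mathbb R^2$.

This homomorphism maps each side circle of $P$ isomorphically onto the corresponding circle for $M$. The same holds for the corner groups, which are products of two side circles in both manifolds. Hence $C$ acts freely on $P$.

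The quotient $P/C$ is a polygonal $G$-manifold with the same data as $M$. By Lemma 3.5, $M\cong P/C$.

If $P=SU(3)$, the last row of Table 1 shows that $P/C$ is an Eschenburg space with two equal weights on the left.

If $P=S^3\times S^5$, parametrize $C$ effectively by $\theta=t(m_1,m_2,m_3)$, with $t\in\mathbb R/2\pi\mathbb Z$. The $m_j$ are then integers with even sum $2l$, and freeness means $\gcd(l,m_j)=1$ for each $j$. Thus $P/C=N_m$. $\square$

This completes the proof of Theorem 3.1.
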